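\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,top=33mm,bottom=27mm,left=20mm,right=20mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\RG}{\mathscr G(n,r)}
\newcommand{\tG}{\widetilde G}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Sharp estimates for graph distances in random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the geometric graph of radius $r$ on $n$ random points in a square of area $n$. We show that, asymptotically almost surely, any two connected vertices at Euclidean distance $\tau r>r$ are at graph distance $\lceil\mu(r)\tau+O(r^{-4/3}\sqrt\tau\log n)\rceil$, where $\mu(r)=1+\kappa r^{-4/3}+\Theta(r^{-8/3})$ and $\kappa>0$ is the time constant of a directed first passage model. This holds for every $r$ larger than a constant, and so in the whole connectivity regime. We also find the optimal additive error for nearby pairs, and obtain a corresponding formula for the diameter. The results are proved in every fixed dimension.
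\end{abstract}

\maketitle

{\small\textbf{Keywords:} Random geometric graphs, Graph distance, Time constant, Diameter.}

\section{Introduction}

Fix $d\ge2$ and place $n$ independent uniform points in the cube $[-n^{1/d}/2,n^{1/d}/2]^d$. Joining two of them whenever their Euclidean distance $d_E$ is at most $r=r(n)$ gives the random geometric graph $G\in\RG$. The model goes back to Gilbert~\cite{Gilbert}; see~\cite{Penrose} for its basic theory. A giant component appears when $r$ exceeds a certain constant, and $G$ becomes connected when $r$ is of order $(\log n)^{1/d}$. We write a.a.s.\ for ``with probability tending to $1$ as $n\to\infty$''.

Let $d_G$ denote the graph distance. For two vertices $u$ and $v$ we put
\[
\tau=\frac{d_E(u,v)}{r}\qquad\text{and}\qquad\delta=r^{-2d/(d+1)},
\]
so that $\delta=r^{-4/3}$ in the plane. Clearly $d_G(u,v)\ge\tau$. Our aim is to determine the excess $d_G(u,v)-\tau$ for all pairs of vertices at once.

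\medskip
\emph{Related work.} Bounds of the form $d_G(u,v)=O(\tau)$ were proved in~\cite{Ellis} for connected graphs, and in~\cite{Bradonjic,Friedrich} for distant vertices of the giant component. For $d=2$, D\'iaz, Mitsche, Perarnau and P\'erez-Gim\'enez~\cite{DMPP} showed that a.a.s.
\begin{align*}
d_G(u,v)&\ge\tau+\tfrac12\delta\tau^{1/3}&&\text{if }\tau\ge20\log n,\\
d_G(u,v)&\le\big\lceil\tau+O\big(\delta\tau+\delta\tau^{1/3}\log^{2/3}n+\tau r^{-4}\log^2n\big)\big\rceil&&\text{if }r\ge70\sqrt{\log n}
\end{align*}
(we quote the arXiv version). Dani, D\'iaz, Hayes and Moore~\cite{DDHM} used greedy routing to obtain the upper bound $\lceil\tau+O(\delta\tau+\delta\log n)\rceil$, again for $r$ at least a large multiple of the connectivity threshold, and they also treated higher dimensions. For distant pairs, these results leave the excess anywhere between $\delta\tau^{1/3}$ and $\delta\tau$.

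For fixed supercritical $r$, Yao, Chen and Guo~\cite{YCG} proved that $d_G(u,v)/\tau$ converges, in the infinite Poisson graph, to a \emph{time constant}. It is a Lipschitz function of the intensity~\cite{DG} and tends to $1$ as $r\to\infty$. Dubin, Gorski and Michelen~\cite{DGM} used it to describe macroscopic distances up to a factor $1+o(1)$ throughout the supercritical regime. Fluctuation bounds with a small power saving over $\sqrt\tau$ are given in~\cite{BSS,AB} for rotationally invariant first passage percolation. These concern one fixed model in the whole space, and do not track the dependence on $r$.

Our main result determines the excess, including its leading constant.

\begin{theorem}\label{thm:main}
For every $d\ge2$ there are constants $\kappa,c,C,r_0>0$ and a function $\mu$ on $[r_0,\infty)$ with
\begin{equation}\label{eq:mu}
\frac1{1-\kappa\delta}\le\mu(r)\le1+\kappa\delta+C\delta^2
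\end{equation}
for which the following holds. Let $G\in\RG$ with $r\ge r_0$. A.a.s., all vertices $u,v$ in a common component with $\tau>1$ satisfy:
\begin{enumerate}
\item[(i)] $\displaystyle d_G(u,v)\ge\frac{\tau}{1-\kappa\delta}-C\delta\sqrt{\tau\log n}$, and also $d_G(u,v)\ge(1+c\delta)\tau$ if $\tau\ge\log n$;
\item[(ii)] $\displaystyle d_G(u,v)\le\Big\lceil(1+\kappa\delta+C\delta^2)\tau+C\delta\min\big\{\tau,\sqrt{\tau\log n}\big\}+C\gamma\Big\rceil$;
\item[(iii)] $\displaystyle\mu(r)\tau-C\delta\sqrt\tau\log n\le d_G(u,v)\le\big\lceil\mu(r)\tau+C\delta\sqrt\tau\log n\big\rceil$,
\end{enumerate}
where
\[
\gamma=\max\bigg\{\Big(\frac{\log n}{r^d}\Big)^{2/(d+1)},\ \frac{\log n}{r^d}\bigg\}\le\delta\log n .
\]
\end{theorem}

The constant $\kappa$ is defined in Lemma~\ref{lem:kappa}; for $d=2$ it lies between $0.299$ and $0.592$. The function $\mu$ is the time constant of~\cite{YCG}, and~\eqref{eq:mu} says that $\mu(r)=1+\kappa\delta+\Theta(\delta^2)$.

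As in~\cite{DMPP}, we reveal the vertices in disjoint regions, one for each edge of a path. The difference is that we follow the entire front of reachable points instead of one point in a strip. After a change of coordinates, the front evolves as a directed first passage model with independent layers. One coupling with this model gives (i), and another gives (ii). Statement (iii) follows by applying (i) and (ii) to pieces of length $\delta^{-2}\log n$.

\begin{remark}
(1) If $r\to\infty$, however slowly, and $\tau/\log n\to\infty$, then (i) and (ii) give
\begin{equation}\label{eq:asymp}
d_G(u,v)=\big\lceil\big(1+(\kappa+o(1))\delta\big)\tau\big\rceil .
\end{equation}
(2) For $d=2$ and $r=\Omega(\sqrt{\log n})$, statement (ii) implies $d_G(u,v)\le\lceil\tau+O(\delta\tau+\delta\log^{2/3}n)\rceil$. This weaker form already improves the upper bounds of~\cite{DMPP,DDHM}.
(3) For $d=2$ and $r=\omega(n^{3/22}\log^{6/11}n)$, every distance equals $\lceil(1+\kappa\delta)\tau+o(1)\rceil$. The earlier bounds reach this precision only for $r=\omega(n^{3/14})$.
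\end{remark}

Neither the term $\gamma$ in (ii) nor the condition $\tau/\log n\to\infty$ in~\eqref{eq:asymp} can be improved. For $r^d=o(\log n)$, part (a) below is the obstruction found in~\cite{Friedrich}.

\begin{proposition}\label{prop:sharp}
Let $r_0\le r\le n^{1/(2d)}$ and fix $0<\alpha<1$. There are $c=c(d)>0$ and $c'=c'(d,\alpha)>0$ such that a.a.s.\ $G\in\RG$ contains
\begin{enumerate}
\item[(a)] a connected pair with $1<\tau\le3$ and $d_G(u,v)>\lceil\tau+c\gamma\rceil$, and
\item[(b)] a pair with $\tau\ge c'\log n$ and $d_G(u,v)\le(1+\alpha\delta)\tau$.
\end{enumerate}
\end{proposition}

Finally, let $\diam(G)$ be the largest finite distance in $G$.

\begin{corollary}\label{cor:diam}
Let $G\in\RG$ with $r_0\le r\le n^{1/d}$, and let $\tau_*=\sqrt d\,n^{1/d}/r$. A.a.s.,
\[
\diam(G)=\big\lceil\mu(r)\tau_*+O(\delta\sqrt{\tau_*}\log n)+o(1)\big\rceil .
\]
\end{corollary}

For $d=2$ and $r=\Theta(\sqrt{\log n})$ the error is $O(n^{1/4}\log^{1/12}n)$, whereas the bounds of~\cite{Ellis,DMPP,DDHM} leave an error of $n^{1/2-o(1)}$.

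\section{Proof of Theorem~\ref{thm:main}}

The letters $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line. We choose $r_0$ last, so $\delta$ is as small as needed. We assume that $n$ is large and that $r<\sqrt d\,n^{1/d}$, since otherwise $G$ is complete.

From now on \emph{all lengths are divided by $r$}. Thus edges have length at most $1$, the cube $S_n$ has side $n^{1/d}/r$, and $\tau=|u-v|$. Let $\PP$ be a Poisson process of intensity $r^d$ on $\R^d$. Write $\tG_n$ for the geometric graph on $\PP\cap S_n$, and $\tG_{u,v}$ for this graph with two given points $u,v\in S_n$ added.

Suppose that a property of the pair $u,v$ fails in $\tG_{u,v}$ with probability $O(n^{-5})$, uniformly in $u,v$. By the Mecke formula, it then holds for all pairs of vertices of $\tG_n$ with probability $1-O(n^{-3})$. Conditioning on $|\PP\cap S_n|=n$ gives $\RG$ and multiplies failure probabilities by $O(\sqrt n)$. It is therefore enough to work with the Poisson graphs.

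We shall twice reveal $\PP$ in a sequence of disjoint regions, each determined by what was revealed before. Given the past, the points in the next region form a Poisson process.

\subsection{A directed model}

An edge that moves sideways by $\sqrt\delta\,w$ loses about $\delta|w|^2/2$ in the forward direction. A box of length $\delta$ and width $\sqrt\delta$ contains one point on average. This suggests the following model.

Let $\Pi_1,\Pi_2,\dots$ be independent Poisson processes of intensity $1$ on $[0,\infty)\times\R^{d-1}$, called \emph{layers}. Put $\xi_i(y)=\xi$ if $(\xi,y)\in\Pi_i$, and $\xi_i(y)=\infty$ if there is no such point. A \emph{chain} is a sequence of points $y_i\in\R^{d-1}$, with \emph{steps} $w_i=y_i-y_{i-1}$. Define
\[
T_{j,k}(a,b)=\min\Big\{\sum_{j<i\le k}\frac{|w_i|^2}2+\sum_{j<i<k}\xi_i(y_i):\ y_j=a,\ y_k=b\Big\},\qquad T_k=T_{0,k}(0,0).
\]
The quantity minimised is the \emph{cost} of the chain. For fixed endpoints, the optimal chain is almost surely unique. Translating the layers along the linear interpolation from $a$ to $b$ shows that
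\begin{equation}\label{eq:shear}
X_{j,k}(a,b):=T_{j,k}(a,b)-\frac{|a-b|^2}{2(k-j)}\quad\text{has the same law as }T_{k-j}.
\end{equation}
Minimisation problems of this kind, and the shear invariance~\eqref{eq:shear}, are familiar from the randomly forced Burgers equation~\cite{BCK,Bakhtin}.

We need some variants of $T_k$. Call
\[
T=\min\Big\{\sum_{i=1}^k\phi(w_i)+\sum_{i=1}^{k-1}\min\{\xi_i(y_i),M_i\}:\ y_i\in Q_i\text{ for }0\le i\le k\Big\}
\]
\emph{admissible} if $M_i\in[0,\infty]$ and the following conditions hold.
\begin{itemize}
\item The function $\phi$ is convex, $\phi(0)=0$, $\phi(w)\ge|w|^2/2$, and $\phi(w)-7|w|^2$ is concave.
\item We have $Q_0=Q_k=\{0\}$. For $0<i<k$, the set $Q_i$ is closed and contains $(Q_{i-1}+Q_{i+1})/2$, and $Q_i\cap B(z,C)$ has volume at least $1$ for every $z\in Q_i$.
\end{itemize}
The next two lemmas adapt the martingale and doubling arguments of first passage percolation~\cite{Kesten,HN}.

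\begin{lemma}\label{lem:conc}
Let $T$ be admissible, and let $T^{(i)}$ be obtained from it by setting $M_i=0$.
\begin{enumerate}
\item[(a)] $0\le T-T^{(i)}\le C+W$, where, given the layers other than $\Pi_i$, the variable $W$ is exponential with mean at most $1$.
\item[(b)] $\E e^{\lambda(T-\E T)}\le e^{C\lambda^2k}$ for $|\lambda|\le1/2$. Hence $\Pr\big(|T-\E T|>C(\sqrt{ks}+s)\big)\le2e^{-s}$ for $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an optimal chain for $T^{(i)}$ without looking at $\Pi_i$. By convexity we may assume that $y_i$ is the midpoint $z$ of $y_{i-1}$ and $y_{i+1}$. Moving it to $y$ increases $\phi(w_i)+\phi(w_{i+1})$ by at most $14|y-z|^2$. So (a) holds with $W$ the minimum of $\xi_i$ on $Q_i\cap B(z,C)$. Applying (a) to each layer in turn gives $\E T\le Ck$.

Let $\E_i$ denote integration over $\Pi_i$. Since $T^{(i)}$ does not depend on $\Pi_i$, we have $|T-\E_iT|\le C+W$. From $e^x\le1+x+x^2e^{|x|}$ we get $\E_ie^{\lambda(T-\E_iT)}\le e^{C\lambda^2}$ for $|\lambda|\le1/2$. The $i$th increment of the Doob martingale of $T$ is $\E(T-\E_iT\mid\Pi_1,\dots,\Pi_i)$. By Jensen's inequality it obeys the same bound given $\Pi_1,\dots,\Pi_{i-1}$. Multiplying over $i$ and using Markov's inequality proves (b).
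\end{proof}

To pass from lattice endpoints to arbitrary ones, note that $T_{j,k}(a,b)-|a|^2-|b|^2$ is concave in $(a,b)$, being a minimum of concave functions. Let $g$ be any function with $g(z)-C|z|^2$ concave, and let $U$ be a unit cube with centre $z_0$ and set of corners $U_0$. Then
\begin{equation}\label{eq:corners}
\inf_Ug\ge\min_{U_0}g-C\qquad\text{and}\qquad\sup_U|g|\le3\max_{U_0\cup\{z_0\}}|g|+C .
\end{equation}
Indeed, the concave function $\bar g(z)=g(z)-C|z-z_0|^2$ is smallest at a corner, and $\bar g(z)\le2\bar g(z_0)-\bar g(2z_0-z)$.

\begin{lemma}\label{lem:kappa}
The limit $\kappa=\lim_k\E T_k/k$ exists and is positive, and
\[
-C\le\E T_k-\kappa k\le C\sqrt{k\log2k}.
\]
With probability at least $1-Ck^{-2}$, the optimal chain for $T_k$ satisfies
\begin{equation}\label{eq:width}
\max_i|y_i|\le Ck^{3/4}\log^{1/4}2k .
\end{equation}
If $d=2$, then $0.299<\kappa<0.592$.
\end{lemma}

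\begin{proof}
Lemma~\ref{lem:conc}(a) gives $\E T_{j+k}\le\E T_j+\E T_k+C$. So the limit exists and $\E T_k\ge\kappa k-C$. Summing over all chains of finite cost, and ignoring the last step, we find for $\lambda>0$ that
\begin{equation}\label{eq:first}
\E e^{-\lambda T_k}\le\Big(\iint e^{-\lambda(\xi+|w|^2/2)}\,d\xi\,dw\Big)^{k-1}=\Big(\frac{\lambda_0}{\lambda}\Big)^{(d+1)(k-1)/2},\qquad\lambda_0=(2\pi)^{\frac{d-1}{d+1}} .
\end{equation}
Jensen's inequality with $\lambda=e\lambda_0$ yields $\kappa\ge(d+1)/(2e\lambda_0)$, which exceeds $0.299$ when $d=2$.

For $0<j<k$ let
\[
g_j(y)=T_{0,j}(0,y)+T_{j,k}(y,0)-\E T_j-\E T_{k-j}-|y|^2/k ,
\]
and put $\lambda=\frac12\sqrt{(\log k)/k}$. Since $\frac1{2j}+\frac1{2(k-j)}\ge\frac2k$, Lemma~\ref{lem:conc}(b) and~\eqref{eq:shear} give $\E e^{-\lambda g_j(y)}\le\exp(C\lambda^2k-\lambda|y|^2/k)$. These bounds sum to at most $k^C$ over $y\in\Z^{d-1}$. Hence, by~\eqref{eq:corners},
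\begin{equation}\label{eq:inf}
\Pr(\inf g_j\le-s-C)\le k^Ce^{-\lambda s}.
\end{equation}
On the other hand, the optimal chain satisfies
\begin{equation}\label{eq:split}
T_k\ge\E T_j+\E T_{k-j}+|y_j|^2/k+\inf g_j .
\end{equation}
Taking expectations with $k=2j$ gives $\E T_{2j}\ge2\E T_j-C\sqrt{j\log2j}$. Dividing by $2j$ and summing over $j=k,2k,4k,\dots$ gives the upper bound on $\E T_k$. Also,~\eqref{eq:split} implies $|y_j|^2/k\le T_k-\E T_k+C-\inf g_j$. So~\eqref{eq:width} follows from Lemma~\ref{lem:conc}(b), \eqref{eq:inf} and a union bound over $j$.

Finally let $d=2$, and choose $y_1,\dots,y_k$ successively so as to minimise $\xi_i(y_i)+|w_i|^2/2$. Each minimum exceeds $s$ with probability $\exp(-\frac{4\sqrt2}3s^{3/2})$, and so has mean $\Gamma(5/3)(9/32)^{1/3}<0.592$. The steps are independent and symmetric, so $\E|y_k|^2\le Ck$. By~\eqref{eq:shear}, returning to $0$ in $\lceil\sqrt k\rceil$ further steps has expected cost $O(\sqrt k)$. Thus $\kappa<0.592$.
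\end{proof}

A sphere differs from its osculating paraboloid by a term of order four. The following lemma controls that term.

\begin{lemma}\label{lem:chain}
Let $k$ be a power of $2$. There is a random chain from $y_0=0$ to $y_k=0$ that always satisfies~\eqref{eq:width}, has expected cost at most $\kappa k+C\sqrt{k\log2k}$, and satisfies $\E w_i=0$ for all $i$ and $\E\sum_i|w_i|^4\le Ck$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the event that $T_k\le Ck$ and the optimal chain satisfies~\eqref{eq:width}. It fails with probability $O(k^{-2})$. On $\mathcal E$ we take the optimal chain. Otherwise we let $y_i$ minimise $\xi_i$ on the unit ball, for $0<i<k$. The second chain has bounded steps and its cost has second moment $O(k^2)$, so by Cauchy--Schwarz it contributes $O(1)$ to the expected cost. The symmetry $y\mapsto-y$ gives $\E w_i=0$. It remains to bound the fourth moments on $\mathcal E$.

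For a dyadic interval $I=[j,j+m]\subseteq[0,k]$ put
\[
X_I=X_{j,j+m}(y_j,y_{j+m})\qquad\text{and}\qquad V_I=\frac{|X_I-\kappa m|}{\sqrt{m\log2m}} .
\]
We first show, by a counting argument of the kind used for greedy lattice animals~\cite{Martin}, that
\begin{equation}\label{eq:animal}
\E\Big(1_{\mathcal E}\sum_{|I|=m}V_I^2\Big)\le C\frac km\log^22m .
\end{equation}
Let $q=2(d-1)$. For $z\in\Z^q$, let $V_I(z)$ be the supremum of the expression defining $V_I$ over all pairs of endpoints in $z+[0,1]^q$. By~\eqref{eq:shear}, \eqref{eq:corners} and the last two lemmas, $\Pr(V_I(z)>s)\le Ce^{-cs}$. These variables are independent for distinct intervals of length $m$.

Let $N_s$ count the intervals of length $m$ with $V_I>s$. On $\mathcal E$ we have $\sum|w_i|\le\sqrt{2kT_k}\le Ck$. So if $\mathcal E$ holds and $N_s\ge l$, there are intervals $I_1,\dots,I_l$, listed from left to right, and points $z_0=0,z_1,\dots,z_l\in\Z^q$ with $V_{I_a}(z_a)>s$ and $\sum_a\|z_a-z_{a-1}\|_1\le Ck$. There are at most $(ek/l)^l$ choices for the intervals, and at most $2^{ql}\binom{\lfloor Ck\rfloor+ql}{ql}\le(Ck/l)^{ql}$ for the points. Therefore
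\[
\Pr(\mathcal E,\ N_s\ge l)\le(Cke^{-cs}/l)^{(q+1)l}.
\]
Since $\sum_{l\ge1}\min\{1,(x/l)^2\}\le2x$, we get $\E(1_{\mathcal E}N_s)\le\min\{k/m,Cke^{-cs}\}$. Integrating against $2s\,ds$ proves~\eqref{eq:animal}.

Let $w_i^{(m)}$ be the average step over the dyadic interval of length $m$ containing $[i-1,i]$. Then $w_i^{(1)}=w_i$ and $w_i^{(k)}=0$. If $I$ has length $m\ge2$ and halves $I',I''$, then $w^{(m/2)}-w^{(m)}$ equals some vector $b_I$ on $I'$ and $-b_I$ on $I''$. Subchains of the optimal chain are optimal and $\xi_i\ge0$, so on $\mathcal E$
\[
\tfrac m2|b_I|^2\le X_I-X_{I'}-X_{I''}\le\sqrt{m\log2m}\,(V_I+V_{I'}+V_{I''}).
\]
With~\eqref{eq:animal} this gives $\E\big(1_{\mathcal E}\sum_i|w_i^{(m/2)}-w_i^{(m)}|^4\big)\le Ckm^{-1}\log^32m$. The fourth roots of these bounds sum to $O(k^{1/4})$ over $m=2,4,\dots,k$. Minkowski's inequality completes the proof.
\end{proof}

\subsection{Proof of statement (i)}

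Fix $u,v\in S_n$ and an orthonormal frame in which $u=(0,0)$ and $v=(\tau,0)$, the second coordinate lying in $\R^{d-1}$. Write $\langle x,y\rangle$ for the point $(x,\sqrt\delta\,y)$. In the coordinates $\langle x,y\rangle$, the process $\PP$ has intensity $r^d\delta^{(d-1)/2}=1/\delta$. So for any measurable function $F$, the map
\[
\Phi_F\langle x,y\rangle=\big((F(y)-x)/\delta,\ y\big)
\]
turns a Poisson process of this intensity on $\{x\le F(y)\}$ into a layer.

\begin{proposition}\label{prop:lower}
The layers can be coupled with $\PP$ so that, whenever $u$ and $v$ are connected in $\tG_{u,v}$, some $k\le d_G(u,v)$ satisfies $k\ge\tau+\delta T_k$.
\end{proposition}

\begin{proof}
Let $B_0=\emptyset$ and $B_1=B(u,1)$, and let $B_{i+1}$ be the union of $B_i$ and the unit balls around the points of $\PP\cap B_i$. The regions $R_i=B_i\setminus B_{i-1}$ are disjoint, and $v\in R_k$ for some $k\le d_G(u,v)$.

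Put $F_i(y)=i-\delta T_{0,i}(0,y)$, which depends only on $\Pi_1,\dots,\Pi_{i-1}$. We construct the layers inductively so that $R_i\subseteq\{x\le F_i(y)\}$. This holds for $i=1$ because $\sqrt{1-\zeta}\le1-\zeta/2$. Given that it holds for $i$, reveal $\PP\cap R_i$, fill the rest of $\{x\le F_i(y)\}$ with an independent Poisson process of the same intensity, and let $\Pi_i$ be the image under $\Phi_{F_i}$. This is a layer independent of the past. Every $\langle x,y\rangle\in R_{i+1}$ is within distance $1$ of some $\langle x',y'\rangle\in\PP\cap R_i$, and therefore
\[
x\le x'+1-\tfrac\delta2|y-y'|^2=F_i(y')+1-\delta\big(\xi_i(y')+\tfrac12|y-y'|^2\big)\le F_{i+1}(y).
\]
This completes the induction. Since $v\in R_k$, we get $\tau\le F_k(0)=k-\delta T_k$.
\end{proof}

With probability $1-O(n^{-5})$ we have $T_k\ge\kappa k-C\sqrt{k\log n}$ for all $k\le n$. This is trivial for $k\le\log n$, and follows from Lemmas~\ref{lem:conc} and~\ref{lem:kappa} otherwise. Take $k$ from Proposition~\ref{prop:lower}. If $k\ge2\tau$, the first bound in (i) is immediate. If $k<2\tau$, it follows from $(1-\kappa\delta)k\ge\tau-C\delta\sqrt{2\tau\log n}$.

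Taking $\lambda$ to be a large constant in~\eqref{eq:first} gives $\Pr(T_k\le k/\lambda)\le e^{-5k}$ for $k\ge2$. So with probability $1-O(n^{-5})$ we have $T_k\ge ck$ for all $k\ge\log n$. This gives the second bound in (i).

\subsection{Proof of statement (ii)}

We keep the frame of the previous subsection. The first lemma finds room for a path even when $u$ and $v$ lie on the boundary.

\begin{lemma}\label{lem:cone}
Let $c_1=1/(2\sqrt d)$. There are $\beta\in\R^{d-1}$ and a compact convex set $K$ with $\{0\}\cup B(\beta,c_1)\subseteq K\subseteq B(0,1)$ such that $S_n$ contains the convex set
\[
\mathcal D=\big\{(x,y):\ 0\le x\le\tau,\ y\in\min\{x,\tau-x\}K\big\}.
\]
\end{lemma}

\begin{proof}
Let the ball $B$ inscribed in $S_n$ have centre $(o_x,o_y)$ and radius $\varrho$. Both $u$ and $v$ are within $\sqrt d\varrho$ of this centre. Let $0\le s\le c_1\min\{x,\tau-x\}$, so that $s\le\varrho$. For $p$ on the segment $uv$, the ball $(1-s/\varrho)p+(s/\varrho)B$ has radius $s$ and lies in $S_n$. Its centre has second coordinate $so_y/\varrho$. As $p$ varies, the first coordinate covers $[\sqrt ds,\tau-\sqrt ds]$, which contains $x$. We may thus take $\beta=c_1o_y/\varrho$ and let $K$ be the convex hull of $\{0\}\cup B(\beta,c_1)$.
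\end{proof}

Let $L$ be the power of $2$ in $[\delta^{-3},2\delta^{-3})$. Put $\chi(\zeta)=\zeta^2$ for $0\le\zeta\le1$ and $\chi(\zeta)=2\zeta-1$ for $\zeta\ge1$. For $k\ge2$, let $\ell_i=\min\{i,k-i,L\}$ and let $T_k^+$ be the variant of $T_k$ with
\[
\phi(w)=\frac{|w|^2}2+\frac{\chi(\delta|w|^2)}\delta,\qquad M_i=M:=\frac1{8\delta},\qquad Q_i=\frac{\ell_i}{8\sqrt\delta}K .
\]
It is admissible. Indeed, $\phi$ is convex and $C^1$ with Hessian at most $13$, and $\ell_i$ is concave in $i$. The volume condition follows by shrinking $Q_i$ towards $z$ until it is a translate of $CK$. Let $T_k^-$ be the variant that differs from $T_k$ only in having $M_i=M/2$ for all $i$. Write $h(k)=\min\{k,\sqrt{k\log n}\}$.

\begin{proposition}\label{prop:pm}
For $2\le k\le n$, with probability $1-O(n^{-5})$,
\[
T_k^-\ge\kappa k-C\big(\delta k+h(k)\big)\qquad\text{and}\qquad T_k^+\le\kappa k+C\big(\delta k+h(k)+\gamma/\delta\big).
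\]
\end{proposition}

\begin{proof}
Suppose first that $k\le\log n$, so that the first bound is trivial. Let $s=\min\{(\log n)^{2/(d+1)},1/(64\delta)\}$. The set $\sqrt sK$ lies in every $Q_i$ with $0<i<k$, and contains $N\ge s^{(d-1)/2}$ disjoint cubes with sides between $c$ and $C$. For each cube, take the chain whose inner points $y_i$ minimise $\xi_i$ on that cube. Its cost is at most $C(s+k)$ plus a sum of $k-1$ independent exponential variables with bounded means. That sum exceeds $C(k+t)$ with probability at most $e^{-t}$, independently for different cubes. Taking $t=5(\log n)/N$, we get with probability at least $1-n^{-5}$ that
\[
T_k^+\le C\big(k+s+s^{-(d-1)/2}\log n\big)\le C(k+\gamma/\delta).
\]

Now let $k>\log n$. By Lemma~\ref{lem:conc}(b) it suffices to bound the expectations. Lowering one $M_i$ from $\infty$ to $M/2$ replaces an admissible $T$ by $\min\{T,T^{(i)}+M/2\}$. By Lemma~\ref{lem:conc}(a), the mean drops by at most $e^{C-M/2}\le\delta$. Hence $\E T_k^-\ge\kappa k-C-\delta k$.

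For $T_k^+$, cut $[0,k]$ into $[0,1]$, $[k-1,k]$ and the maximal dyadic intervals $I\subseteq[1,k-1]$ whose length is at most both $L$ and their distance from $\{0,k\}$. Such an interval of length $m<L$ lies within $3m$ of $\{0,k\}$. So there are $O(1)$ intervals of each length below $L$, and at most $k/L$ of length $L$. Consequently
\[
\sum_I\sqrt{|I|\log2|I|}\le C\sqrt{k\log2k}+C\delta k .
\]
Set $M_i=0$ at the cut points. This lowers the expectation by at most $C$ for each of them.

Put $\psi_i=C_1\ell_i^{3/4}\log^{1/4}(2\min\{k,L\})$, where $C_1$ is a large constant. For small $\delta$ we have $\psi_i\le\ell_i/(8\sqrt\delta)$. Translate $\Pi_i$ by $-\psi_i\beta$, apply Lemma~\ref{lem:chain} to the translated layers in each interval, and concatenate the results into a chain $\hat y$ with steps $\hat w$. Then $|\hat y_i|\le c_1\psi_i$, so $y_i=\hat y_i+\psi_i\beta$ lies in $\psi_iK\subseteq Q_i$.

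The added steps $a_i=(\psi_i-\psi_{i-1})\beta$ are deterministic. They satisfy $\delta|a_i|^2\le1$ and
\[
\sum_i|a_i|^2\le C\sqrt{\log2k}\sum_{j\le k}j^{-1/2}\le C\sqrt{k\log2k}.
\]
Since $\E\hat w_i=0$ and $\chi(\zeta)\le\zeta^2$, we have $\E\phi(\hat w_i+a_i)\le\frac12\E|\hat w_i|^2+8\delta\E|\hat w_i|^4+9|a_i|^2$. Adding up, $\E T_k^+\le\kappa k+C\delta k+C\sqrt{k\log2k}$, as required.
\end{proof}

For small $r$, a path has to get around empty regions. Divide $S_n$ into equal cubic \emph{cells} of side between $1/(4\sqrt d)$ and $1/(2\sqrt d)$. Points in touching cells are within distance $1$. Put a \emph{ghost} at the centre of each cell that contains no vertex, and let $G^+$ be the geometric graph on the vertices and the ghosts. Choose one vertex of $G^+$ in each cell as its \emph{representative}. A \emph{cluster} is a component of the graph that joins ghosts at distance at most $2$.

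The next lemma is a bypass estimate in the spirit of Antal and Pisztora~\cite{AP}. Its proof uses Tim\'ar's cycle space argument~\cite{Timar}.

\begin{lemma}\label{lem:ghost}
\emph{(a)} Let $u,v$ be vertices that are not separated in $G^+$ by any single cluster, for instance two vertices in a common component of $G$. Let $P$ be a $u$--$v$ path in $G^+$ with $m$ edges, and let the clusters that it meets have total size $Z$. Then $d_G(u,v)\le m+CZ$.

\emph{(b)} Fix $N$ cells. With probability at least $1-n^{-5}$, the clusters meeting them have total size $Z\le Ne^{-cr^d}+Cr^{-d}\log n$.
\end{lemma}

\begin{proof}
(a) We add edge sets modulo $2$. The representatives, joined when their cells share a face, form a grid. Any edge $ab$ of $G^+$ extends to a closed walk of Euclidean diameter at most $2$: join the representatives of the cells of $a$ and $b$ by a monotone grid path. Adding these walks for all edges of an even edge set leaves an even edge set of the grid, which is a sum of squares. So every even edge set of $G^+$ is a sum of closed walks of diameter at most $2$.

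For each cluster $H$ that meets $P$, take a $u$--$v$ path $P_H$ avoiding $H$, and write $P+P_H$ as such a sum. Let $\Sigma_H$ be the sum of the walks that visit $H$. Then $\Sigma_H$ has the same edges at $H$ as $P$, and has no edge at any other ghost. Hence $P+\sum_H\Sigma_H$ has no edge at a ghost, and its vertices of odd degree are $u$ and $v$.

It follows that $u$ and $v$ are connected in the subgraph of $G$ induced by the vertices of $P$ and the vertices within distance $2$ of these clusters. A shortest path in this subgraph has at most two vertices in each cell. So it has at most $m+CZ$ edges.

(b) A cell misses $\PP$ with probability $e^{-2\theta}$, where $\theta\ge cr^d$. A given cell belongs to at most $C^j$ possible clusters of size $j$. Assign each cluster to one of the $N$ cells that it meets, and sum over all families of disjoint possible clusters. This gives
\[
\E e^{\theta Z}\le\Big(1+\sum_{j\ge1}(Ce^{-\theta})^j\Big)^N\le\exp(CNe^{-\theta}).
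\]
Now apply Markov's inequality.
\end{proof}

Statement (ii) is a consequence of the following proposition.

\begin{proposition}
Let $\tau>1$ and $\Delta=\delta^2\tau+\delta h(\tau)+\gamma$. With probability $1-O(n^{-5})$, either $u$ and $v$ are not connected in $\tG_{u,v}$, or $d_G(u,v)\le\lceil(1+\kappa\delta)\tau+C\Delta\rceil$.
\end{proposition}

\begin{proof}
For a constant $A$, put $\tau'=(1+\kappa\delta)\tau+A\Delta$, $k=\lceil\tau'\rceil$ and $\rho=\tau'/k\in[1/2,1]$. The function $h$ is $1$-Lipschitz, and $\delta(k-\tau)\le C(1+\delta A)\Delta$. So Proposition~\ref{prop:pm} gives
\[
\delta T_k^+\le\kappa\delta\tau+C(1+\delta A)\Delta\qquad\text{and}\qquad\delta T_k^-\ge\kappa\delta\tau-C(1+\delta A)\Delta,
\]
with $C$ independent of $A$. Take $A=2C$ and $\delta\le1/A$. Then, with probability $1-O(n^{-5})$,
\begin{equation}\label{eq:budget}
\tau'-\delta T_k^+\ge\tau\qquad\text{and}\qquad\eta:=\tau'-\tau-\delta T_k^-\le2A\Delta .
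\end{equation}

We now couple the layers with $\PP$. Let $F_1(y)=\rho-\delta\phi(y)$, and for $0<i<k$ let
\begin{align*}
R_i&=\big\{\langle x,y\rangle:\ y\in Q_i,\ F_i(y)-\tfrac18<x\le F_i(y)\big\},\\
F_{i+1}(y)&=\rho+\max_{y'\in Q_i}\big\{F_i(y')-\delta\min\{\xi_i(y'),M\}-\delta\phi(y-y')\big\}.
\end{align*}
Here $\Pi_i$ is $\Phi_{F_i}(\PP\cap R_i)$ on $[0,M)\times Q_i$, completed by independent points elsewhere. For $y\in Q_i$, the choice $y'=y$ shows that $F_{i+1}(y)\ge F_i(y)+3/8$. Also, the indices $i$ with $y\in Q_i$ form an interval. So the regions $R_i$ are disjoint, and the $\Pi_i$ are independent layers.

Assume~\eqref{eq:budget} and take an optimal chain for $T_k^+$. Write $\zeta_i=\delta|w_i|^2$ and $\omega_i=\min\{\xi_i(y_i),M\}$, with $\omega_k=0$. Put $x_0=0$, $x_i=F_i(y_i)-\delta\omega_i$ and $z_i=\langle x_i,y_i\rangle$. Then $z_0=u$, and $z_i\in\PP$ whenever $0<i<k$ and $\omega_i<M$. By optimality,
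\[
x_i-x_{i-1}=\rho-\zeta_i/2-\chi(\zeta_i)-\delta\omega_i\qquad\text{and}\qquad x_k=\tau'-\delta T_k^+\ge\tau .
\]
The same chain is a candidate for $T_k^-$, and therefore
\begin{equation}\label{eq:defects}
(x_k-\tau)+\sum_i\chi(\zeta_i)+\tfrac1{16}\big|\{i:\omega_i=M\}\big|\le\eta .
\end{equation}

Call step $i$ \emph{long} if $\zeta_i>1/8$. Any other step has $1/4\le x_i-x_{i-1}\le1-\zeta_i/2-\zeta_i^2\le\sqrt{1-\zeta_i}$, so $|z_i-z_{i-1}|\le1$. A long step has $\chi(\zeta_i)\ge\zeta_i/8>1/64$. By~\eqref{eq:defects}, the number and the total length of the long steps are at most $C\eta$.

Every step satisfies $x_i-x_{i-1}\ge1/4-5\chi(\zeta_i)$. Hence $x_i\ge i/4-5\eta$ and $\tau-x_i\ge(k-i)/4-5\eta$. Let $U$ be the convex set of points of $\mathcal D$ within distance $L$ of the segment $uv$. Since $y_i\in Q_i$, we conclude that $z_i\in U$ whenever $\min\{i,k-i\}\ge40\eta$.

Suppose that $\eta\le1/64$. Then no step is long and $z_1,\dots,z_{k-1}$ are vertices. As $x_{k-1}\le\tau\le x_k$, the last of them is adjacent to $v$. Thus $d_G(u,v)\le k$.

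Suppose that $\eta>1/64$. Replace each $z_i$ by its nearest point in $U$; this does not increase distances. All but $C\eta$ steps of the sequence $u,z_1,\dots,z_k,v$ are edges, and the remaining steps have total length at most $C\eta$. Replace each of them by a walk through the representatives of the cells that its segment crosses. We obtain a $u$--$v$ path in $G^+$ with at most $k+C\eta$ edges, using only the $O(\tau L^{d-1})$ cells that meet $U$. By Lemma~\ref{lem:ghost}(b), with probability at least $1-n^{-5}$ the clusters meeting these cells have total size at most $C(\delta^2\tau+\gamma)$. If $u$ and $v$ are connected, Lemma~\ref{lem:ghost}(a) then gives $d_G(u,v)\le k+C\Delta$.

In both cases $d_G(u,v)\le k+\lfloor C\Delta\rfloor\le\lceil\tau'+C\Delta\rceil$.
\end{proof}

\subsection{Proof of statement (iii)}

We now compare different values of $n$ for the same $r$, and allow $n$ to be real. Until the last part of this subsection we assume that
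\begin{equation}\label{eq:big}
n^{1/d}/r\ge\delta^{-2}\log n .
\end{equation}
Let $\mathcal G_n$ be the event that $\tG_n$ has the following three properties. All pairs satisfy (i) and (ii). Exactly one component, the \emph{giant}, has Euclidean diameter at least $\log n$. Every point of $S_n$ is within $4\log n$ of the giant.

\begin{lemma}\label{lem:giant}
$\Pr(\mathcal G_n)=1-O(n^{-3})$.
\end{lemma}

\begin{proof}
The first property has been proved. By Lemma~\ref{lem:ghost}(b) with $N=1$ and a union bound, we may assume that every cluster lies in a box of cells of diameter less than $\log n$. A component of diameter at least $\log n$ leaves any such box, and the grid outside the box is connected. So no cluster separates two such components, and they coincide by Lemma~\ref{lem:ghost}(a).

Given a point of $S_n$, take a two-dimensional square array of cells, of side $2\log n+O(1)$, that contains it. No sequence of touching empty cells crosses the array. By planar duality, a sequence of nonempty cells crosses it in the other direction. This gives a component of diameter at least $\log n$ within $4\log n$ of the point.
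\end{proof}

On $\mathcal G_n$, let $a^*$ be the vertex of the giant nearest to $a\in S_n$, and put $D(a,b)=d_G(a^*,b^*)$. By (i) and (ii),
\begin{equation}\label{eq:crude}
\big|D(a,b)-(1+\kappa\delta)|a-b|\big|\le C(\delta^2|a-b|+\log n).
\end{equation}
Put $R=n^{1/d}/(100r)$ and $\eps(s)=(1+\delta\sqrt s)\log n$.

We use the following consequence of Talagrand's convex distance inequality~\cite[Theorem~4.1.1]{Talagrand}. Let $\mathcal A,\mathcal B$ be events in a product probability space. Suppose that each $\omega\in\mathcal B$ has a set of at most $N$ coordinates such that every $\omega'\in\mathcal A$ differs from $\omega$ in at least $t$ of them. Then $\Pr(\mathcal A)\Pr(\mathcal B)\le e^{-t^2/(4N)}$.

\begin{proposition}\label{prop:bulk}
There is $\mu=\mu(r)$ satisfying~\eqref{eq:mu} such that, with probability $1-O(n^{-3})$, the event $\mathcal G_n$ holds and
\[
\big|D(a,b)-\mu|a-b|\big|\le C\eps(|a-b|)\qquad\text{for all }a,b\in B(0,R/2).
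\]
\end{proposition}

\begin{proof}
Let $a,b\in B(0,2R)$ and $s=|a-b|$. Let $Y$ be the least number of edges in a path from $B(a,4\log n)$ to $B(b,4\log n)$ in the geometric graph on all of $\PP$. Its law depends only on $s$; let $f(s)$ be a median. On $\mathcal G_n$ we have
\begin{equation}\label{eq:YD}
Y\le D(a,b)\le Y+C\log n .
\end{equation}
The first inequality is clear, and so is the second when $s\le9\log n$. For larger $s$, an optimal path for $Y$ is too short to leave $S_n$, by~\eqref{eq:crude}. It has diameter at least $\log n$, so it lies in the giant, and~\eqref{eq:crude} joins its ends to $a^*$ and $b^*$.

\emph{Concentration.} We claim that
\begin{equation}\label{eq:median}
\Pr\big(\mathcal G_n,\ |D(a,b)-f(s)|>C\eps(s)\big)\le6n^{-8}.
\end{equation}
Let $\ell=\lceil\delta^{-2}\log n\rceil$. For $s\le\ell$, the claim follows from~\eqref{eq:crude} and~\eqref{eq:YD}. For $s>\ell$, cut space into boxes of side $\ell$, and use the configurations in the boxes as coordinates. Let $\omega,\omega'\in\mathcal G_n$, with distances $D,D'$. Cut a shortest $a^*$--$b^*$ path of $\omega$ into pieces of $\ell$ edges, the last one possibly shorter. The path visits at most $N=Cs/\ell$ boxes. By~\eqref{eq:crude}, each box is visited by $O(1)$ pieces.

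A piece with ends $p,p'$ satisfies $D'(p,p')\le D(p,p')+C\log n$, by~\eqref{eq:crude} in both configurations. Suppose that it has $\ell$ edges and visits no box in which $\omega$ and $\omega'$ differ. Then it is a path of $\omega'$, and $|p-p'|\ge\ell/3\ge\log n$. So it lies in the giant of $\omega'$, and $D'(p,p')\le D(p,p')$. Hence, if the configurations differ in at most $t$ of the visited boxes,
\[
D'(a,b)\le D(a,b)+C(1+t)\log n .
\]
Apply Talagrand's inequality with $t=\sqrt{32N\log n}\le C\delta\sqrt s$. For every $x$ we get
\[
\Pr\big(\mathcal G_n,\ D(a,b)\le x\big)\,\Pr\big(\mathcal G_n,\ D(a,b)>x+C\eps(s)\big)\le n^{-8}.
\]
By~\eqref{eq:YD}, each of $D(a,b)\ge f(s)$ and $D(a,b)\le f(s)+C\log n$ holds together with $\mathcal G_n$ with probability at least $1/3$. This proves~\eqref{eq:median}.

Take a union bound in~\eqref{eq:median} over the at most $n^2$ pairs of integer points. Rounding $a$ and $b$ to integer points changes $D$ by $O(\log n)$. By~\eqref{eq:median} for both pairs, it changes $f(|a-b|)$ by $O(\eps(s))$. So with probability $1-O(n^{-3})$,
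\begin{equation}\label{eq:unif}
|D(a,b)-f(|a-b|)|\le C\eps(|a-b|)\qquad\text{for all }a,b\in B(0,2R).
\end{equation}

\emph{Linearity of $f$.} For $s,t\ge0$ with $s+t\le R$ we have
\begin{equation}\label{eq:add}
|f(s+t)-f(s)-f(t)|\le C\eps(s+t).
\end{equation}
To see this, fix a configuration satisfying~\eqref{eq:unif}, and take $a=0$ and $|b|=s+t$. One direction is the triangle inequality. For the other, follow the polygonal line from $a$ to $b$ along a shortest $a^*$--$b^*$ path. Let $p$ be its first point at distance $s$ from $a$, and $p'$ its last point at distance $t$ from $b$. Then $p$ does not come after $p'$, so $D(a,b)\ge D(a,p)+D(p',b)-C\log n$.

Put $\mu_n=f(R)/R$ and $g(s)=f(s)-\mu_ns$, a bounded function on $[0,R]$. By~\eqref{eq:add},
\[
|g(s)|\le\tfrac12|g(2s)|+C\eps(2s)\quad(s\le R/2),\qquad|g(s)|\le|g(R-s)|+C\eps(R)\quad(s\ge R/2).
\]
Together these give $\sup|g|\le C\eps(R)$. Iterating the first inequality, and using $\eps(2^js)\le2^{j/2}\eps(s)$, then gives $|g(s)|\le C\eps(s)$. This proves the required estimate with $\mu_n$ in place of $\mu$.

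\emph{The limit.} Let $n\le n'\le2n$. With positive probability the estimates for $n$ and $n'$ both hold. In that case the giant of $\tG_n$ lies in that of $\tG_{n'}$. For $a=0$ and $|b|=R/2$, shortest $a^*$--$b^*$ paths cannot leave $S_n$, so the two values of $D(a,b)$ differ by $O(\log n)$. Hence $|\mu_n-\mu_{n'}|\le C\eps(R)/R$. Replacing $n$ by $2^jn$ multiplies this bound by at most $(1+j)2^{-j/(2d)}$. So $\mu_n$ has a limit $\mu$, and $|\mu_n-\mu|\le C\eps(R)/R\le C\eps(s)/s$ for $s\le R$. Finally, letting $n\to\infty$ in (i) and (ii) for the pair $a^*,b^*$ gives~\eqref{eq:mu}.
\end{proof}

We can now prove (iii). Let $s_*=\delta^{-2}\log^2n$. If $\tau\le4s_*$, then $\delta^2\tau\le2\delta\sqrt\tau\log n$, and (iii) follows from (i), (ii) and~\eqref{eq:mu}.

If a pair with $\tau>4s_*$ exists, then~\eqref{eq:big} holds. Let $n'$ be a constant multiple of $n$ whose radius $R'$ satisfies $S_n\subseteq B(0,R'/20)$. Assume $\mathcal G_n$ and the conclusion of Proposition~\ref{prop:bulk} for $n'$; below, $D$ and $a^*$ refer to $\tG_{n'}$. A connected pair $u,v$ of $\tG_n$ with $\tau>4s_*$ lies in both giants. The lower bound in (iii) follows because $\tG_n\subseteq\tG_{n'}$.

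For the upper bound we bend the route into the set $\mathcal D$ of Lemma~\ref{lem:cone}. Let $s_j=2^{-j}\tau$ for $1\le j\le J$, where $s_*\le s_J<2s_*$; thus $J\ge2$. Note that $\eps(s)\le2\delta\sqrt s\log n\le2\delta^2s$ for $s\ge s_*$. For a large constant $A$ put
\[
\psi_j=A\sqrt{s_j\eps(s_j)}\qquad\text{and}\qquad p_j=(s_j,\psi_j\beta).
\]
For small $\delta$ we have $\psi_j\le s_j/2$. Hence $B(p_j,c_1\psi_j)\subseteq\mathcal D$ and
\[
|p_j-p_{j+1}|\le\min\{s_j,\ s_{j+1}+A^2\eps(s_j)\}.
\]
By Proposition~\ref{prop:bulk}, every vertex $z$ on a shortest path from $p_{j+1}^*$ to $p_j^*$ satisfies
\[
|z-p_j|+|z-p_{j+1}|\le|p_j-p_{j+1}|+C\eps(s_j),
\]
with $C$ independent of $A$. So $z$ is within $C\sqrt{s_j\eps(s_j)}$ of the segment $p_jp_{j+1}$. For large $A$ this is at most $c_1\psi_{j+1}$, and then $z\in\mathcal D$ by convexity.

Do the same with the points $(\tau-s_j,\psi_j\beta)$, and concatenate. We obtain a walk in $\tG_n$ with at most
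\[
\mu(\tau-2s_J)+C\sum_j\eps(s_j)\le\mu(\tau-2s_J)+C\delta\sqrt\tau\log n
\]
edges. Its diameter exceeds $\log n$, so it lies in the giant of $\tG_n$. Its ends are within $s_J+C\eps(s_J)$ of $u$ and $v$, respectively. By~\eqref{eq:crude} for $\tG_n$, each can be joined to its endpoint with at most $\mu s_J+C\log^2n$ edges. Since $\log^2n\le\delta\sqrt\tau\log n$, this proves (iii), and the proof of Theorem~\ref{thm:main} is complete.

\subsection{Proofs of Proposition~\ref{prop:sharp} and Corollary~\ref{cor:diam}}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The cube $S_n$ contains $n^{1/3}$ disjoint cubes of side $2\log n$. It is enough to produce the required pair by an event inside one such cube that has probability at least $n^{-1/5}$. All the independent attempts then fail with probability at most $\exp(-n^{2/15})$.

(a) Let $m=\lfloor c_2\gamma\rfloor$ for a small constant $c_2$, and suppose first that $m\ge10$. Then $\gamma=r^{-d}\log n$. Take the curve formed by the two long sides and one short side of an $m\times2$ rectangle. Place balls of radius $1/10$ along it at spacing $1/2$. With probability at least $e^{-Cmr^d}\ge n^{-1/5}$, each ball contains a vertex and no other vertex is within distance $2$ of the curve. Vertices in the two end balls are then connected, with $1<\tau\le2.2$ and $d_G(u,v)\ge m>\lceil\tau+c_2\gamma/2\rceil$.

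If $m<10$, then $\gamma$ is bounded. Let $\theta=c_3\min\{\gamma,1\}$ for a small constant $c_3\le1/100$, so that $r^d\theta^{(d+1)/2}=c_3^{(d+1)/2}\min\{\log n,r^d\}$. Require vertices
\[
u\in[0,\theta]\times B(0,\sqrt\theta)\qquad\text{and}\qquad v\in[2-3\theta,2-2\theta]\times B(0,\sqrt\theta),
\]
and vertices within $1/10$ of $(2/3,0)$ and of $(4/3,0)$. Require also that $[1-3\theta,1+\theta]\times B(0,4\sqrt\theta)$ is empty. All this has probability at least $n^{-1/5}$. The empty region would contain any common neighbour of $u$ and $v$. So $d_G(u,v)=3$, while $1<\tau\le2-\theta/2$.

(b) Let $\theta=\alpha\delta/10$. Each of the sets $[i(1-2\theta),i(1-2\theta)+\theta]\times B(0,\sqrt\theta/2)$, $0\le i\le k$, contains a vertex with probability bounded below in terms of $d$ and $\alpha$. If $k$ is a small multiple of $\log n$, they all do with probability at least $n^{-1/5}$. These vertices form a path with $k$ edges, and its ends satisfy $\tau\ge(1-3\theta)k\ge k/(1+\alpha\delta)$.
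\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diam}]
The upper bound follows from (iii), since $\tau\le\tau_*$. If $r\le\log n$, then Lemma~\ref{lem:giant} gives a connected pair with $\tau\ge\tau_*-8\log n$, and $\delta\sqrt{\tau_*}\ge1$. If $r>\log n$, then a.a.s.\ no cell is empty, so $G$ is connected, and there are vertices within $\sqrt{\log n}/r=o(1)$ of two opposite corners. In both cases (iii) gives the lower bound.
\end{proof}

\section{Open problems}

We know $\kappa$ only as a limit. Does it have a closed form when $d=2$?

We do not expect the fluctuation term in (iii) to be optimal. In the plane, the Kardar--Parisi--Zhang predictions suggest $\delta\tau^{1/3}$ up to logarithmic factors, and we have not proved this. A first step would be a power saving as in~\cite{BSS,AB} that is uniform in $r$.

Finally, our $r_0$ is a large constant. Between the percolation threshold and $r_0$ the expansion~\eqref{eq:mu} carries no information, but we expect (iii) to remain true whenever $r$ stays bounded away from that threshold.

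\end{document}
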